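# Sonoluminescence: Two-photon correlations as the optimal test of thermality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best possible test of whether a flash is thermal or consists of squeezed-state photon pairs, when its temporal modes are unknown. The bubble may have any size, the light may be attenuated and mixed with a thermal background, and the rival hypothesis may be any classical light. In the limit of many detected photons we obtain, in closed form, the least error achievable by any quantum measurement. Two-photon observables attain it, and where they fail every measurement fails.

## I. Introduction

The purpose of this Letter is to find the most powerful experiment for separating thermal models of sonoluminescence from models based on the dynamical Casimir effect. The spectrum alone need not separate them, since one member of a squeezed pair has Bose–Einstein statistics. Belgiorno, Liberati, Visser and Sciama [1] showed that the count difference between back-to-back modes does: its variance is zero for a two-mode squeezed vacuum and positive for thermal light. Their argument assumes lossless detection of resolved modes, treats a finite bubble in a plane-wave approximation, and compares with one particular thermal state. It gives no error probability and leaves open whether another measurement would do better.

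We compare two broader hypotheses:

(a) *classical light*, meaning any mixture of coherent states, which includes thermal light with arbitrary fluctuations and correlations between flashes;

(b) *Gaussian pair light*, with loss and background, whose temporal modes are unknown.

The last condition is natural. A flash can contain $10^5$ photons or more and lasts of order 100 ps [2], so it spans tens of thousands of optical temporal modes.

Our main result is simplest for a squeezed vacuum detected with uniform efficiency $\eta$. Require a test to recognize (b) with probability at least $1-\epsilon$. In the limit of many photons, the least worst-case probability of mistaking (a) for (b), over all quantum measurements, is

$$\beta=F_{\mathcal D}\big[(1-\eta)\,F_{\mathcal D}^{-1}(1-\epsilon)\big].\tag{1}$$

Here $F_{\mathcal D}$ is the chi-squared distribution function with $\mathcal D$ degrees of freedom. For a spherical bubble, each multipole of order $\ell$ in each flash contributes $\ell(2\ell+1)$ to $\mathcal D$. The general result, Eq. (23), also covers thermal background and nonuniform loss.

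Much is known about individual criteria. Count differences below shot noise are standard for twin beams [3]. Sums of variances of noncommuting generators witness entanglement [4], even in bright multimode light [5]. For two resolved modes there are Cauchy–Schwarz criteria [6] and a complete entanglement criterion based on two- and four-body correlations [7]. Nonclassicality witnesses using several copies appear in [8]. The $O(n)$ symmetry of $n$ copies of a Gaussian state has been used to test displacement [9] and Gaussianity [10,11], and its two-copy generator is known to be a count difference [11]. To our knowledge, none of this work determines the optimal error against all classical light, or proves a two-photon test optimal among all measurements.

We borrow three further ideas: averaging a test over an unknown unitary [12], Gaussian-matrix limits of $U(n)$ representations [13], and reduction to a limiting Gaussian experiment [14]. The new step is a limit theorem in trace norm in which the number of modes grows while the number of copies stays fixed.

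## II. Classical light versus copies of a squeezed state

Consider $n\ge2$ channels of $d$ modes each, with annihilation operators $a_{si}$, where $s\le n$ and $i\le d$. We call this a *block*. For an $n\times n$ matrix $h$, put

$$G(h)=\sum_{s,t,i}h_{st}\,a^\dagger_{si}a_{ti},\qquad \Gamma(e^{ih})=e^{iG(h)}.\tag{2}$$

Then $\Gamma$ is the representation of $U(n)$ that mixes the channels. These operators conserve photon number, so they are direct sums of finite matrices.

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. The symmetric and antisymmetric parts of $h$ are $h_S$ and $h_A$. The antisymmetric Hermitian matrices form a real space of dimension $D=n(n-1)/2$.

For a coherent state with $n\times d$ amplitude matrix $\alpha$, let $\mathcal G=\alpha\alpha^\dagger$. Then, for unitary $g$ and Hermitian $h$,

$$\langle\Gamma(g)\rangle=e^{\operatorname{tr}(g-1)\mathcal G},\qquad\langle G(h)\rangle=\operatorname{tr}h\mathcal G,\qquad\Delta G(h)^2=\operatorname{tr}h^2\mathcal G.\tag{3}$$

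Now let every channel carry an independent copy of a zero-mean Gaussian state $\rho$, with $\mathsf N_{ij}=\langle a_j^\dagger a_i\rangle$ and $\mathsf M_{ij}=\langle a_ia_j\rangle$. Define

$$\Lambda=\operatorname{tr}\mathsf N,\qquad u=1+\frac{\|\mathsf N\|_2^2+\|\mathsf M\|_2^2}{\Lambda},\qquad v=1+\frac{\|\mathsf N\|_2^2-\|\mathsf M\|_2^2}{\Lambda}.\tag{4}$$

Wick's theorem gives

$$\langle G(h)\rangle=\Lambda\operatorname{tr}h,\qquad\Delta G(h)^2=\Lambda\big(u\|h_S\|_2^2+v\|h_A\|_2^2\big).\tag{5}$$

In particular $v\ge0$. Thermal light has $\mathsf M=0$, so $u=v\ge1$.

A squeezed vacuum factorizes into Schmidt modes with squeezing parameters $\zeta_i$. After uniform loss, $\mathsf N$ and $\mathsf M$ are diagonal in these modes, with entries $\eta\sinh^2\zeta_i$ and $\eta\sinh\zeta_i\cosh\zeta_i$. Hence $v=1-\eta$, whatever the modes and the $\zeta_i$. If a thermal background is added, so that $\mathsf N=\eta\mathsf N_0+\mathsf N_{\rm b}$, then

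$$v=1-\frac{\eta^2\operatorname{tr}\mathsf N_0-2\eta\operatorname{tr}\mathsf N_0\mathsf N_{\rm b}-\operatorname{tr}\mathsf N_{\rm b}^2}{\eta\operatorname{tr}\mathsf N_0+\operatorname{tr}\mathsf N_{\rm b}}.\tag{6}$$

By the *bright limit* we mean a sequence of such states, at fixed $n$, in which $\Lambda\to\infty$, the occupations obey $\|\mathsf N\|\le B$ for a constant $B$, and $u,v$ converge. We use the same letters for their limits.

Normalize the covariance matrix $V$ of $\rho$ to be 1 in the vacuum. The variances of two conjugate quadratures sum to at most $b=4B+2$, so $\|V\|\le b$ and $\|\mathsf M\|\le b$. Also $\|\mathsf N\|_2^2\le B\Lambda$, and $v\ge0$ gives $\|\mathsf M\|_2^2\le(1+B)\Lambda$.

We need two properties of the function $\chi(g)=\operatorname{tr}\rho^{\otimes n}\Gamma(g)$.

*Behaviour near the identity.* Put $X=g-1$. Since $\Gamma(g)={:}e^{G(X)}{:}$, Wick's theorem gives, for small $X$,

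$$\chi(g)=\det(1-\mathsf K)^{-1/2},\qquad\mathsf K=\begin{pmatrix}X\otimes\mathsf N&X\otimes\mathsf M\\X^T\otimes\bar{\mathsf M}&X^T\otimes\bar{\mathsf N}\end{pmatrix}.$$

The bounds above imply $\|\mathsf K\|=O(\|X\|)$ and $\|\mathsf K\|_2^2=O(\Lambda\|X\|^2)$. Expanding the logarithm,

$$\ln\chi=\Lambda\operatorname{tr}X+\tfrac12\|\mathsf N\|_2^2\operatorname{tr}X^2+\tfrac12\|\mathsf M\|_2^2\operatorname{tr}XX^T+O(\Lambda\|X\|^3).\tag{7}$$

Take Hermitian $h_1,\dots,h_k$ and complex $z_1,\dots,z_k$, and put $H=\sum_lz_lh_l$. Then

$$g=\prod_le^{iz_lh_l/\sqrt\Lambda}=1+\frac{iH}{\sqrt\Lambda}+\frac{Y-H^2/2}{\Lambda}+O(\Lambda^{-3/2}),\tag{8}$$

where $Y$ is a sum of commutators and hence traceless. Substituting in (7), we find

$$e^{-i\sqrt\Lambda\operatorname{tr}H}\chi(g)\to\exp\Big(-\frac u2\operatorname{tr}H_S^2-\frac v2\operatorname{tr}H_A^2\Big),\tag{9}$$

locally uniformly in the $z_l$.

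The limit is the characteristic function of a random Hermitian matrix $x$ with independent centered normal coordinates. Their variance is $u$ in the symmetric directions and $v$ in the antisymmetric ones. Call its law $P_{u,v}$. By Cauchy's formula the derivatives in (9) also converge. Thus all mixed moments of the operators $[G(h)-\Lambda\operatorname{tr}h]/\sqrt\Lambda$, in any order, tend to those of the commuting variables $\operatorname{tr}hx$.

*Decay away from the identity.* By Williamson's theorem [15], $V=S\,\mathrm{diag}(2\nu_i+1)\,S^T$ with $S$ symplectic and $\nu_i\ge0$, each entry occurring twice. Let $\Omega$ be the symplectic form. Evaluating $\operatorname{tr}(\Omega V)^2$ in the Williamson basis and in the original one gives

$$\sum_i\nu_i(\nu_i+1)=\Lambda+\|\mathsf N\|_2^2-\|\mathsf M\|_2^2=v\Lambda.$$

Put $\Xi=V-SS^T$, so that $0\le\Xi\le b$. Two conjugate columns of $S$ have symplectic product 1, so their squared lengths sum to at least 2. Since $\nu_i+1\le b$, we obtain $\operatorname{tr}\Xi\ge4\sum_i\nu_i\ge4v\Lambda/b$.

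The state $\rho^{\otimes n}$ is a mixture of pure Gaussian states $\psi_\xi$ of covariance $1\otimes SS^T$. Their mean $\xi$ is centered normal with covariance $1\otimes\Xi$. Two pure Gaussian states whose means differ by $y$ have overlap of modulus at most $\exp[-\frac14y^T(V_1+V_2)^{-1}y]$. Applying this to $\psi_\xi$ and $\Gamma(g)\psi_\xi$, for unitary $g$, gives

$$|\chi(g)|\le\mathbb E\,e^{-|(g-1)\xi|^2/8b}=\det(1+Z)^{-1/2}.$$

Here $Z$ is the covariance of $(g-1)\xi$ divided by $4b$. It obeys $0\le Z\le1$ and $\operatorname{tr}Z=\|g-1\|_2^2\operatorname{tr}\Xi/4b$. Using $\ln(1+z)\ge z/2$ on $[0,1]$, we conclude that

$$|\chi(g)|\le\exp\Big(-\frac{v\Lambda}{4b^2}\|g-1\|_2^2\Big)\quad\text{for all }g\in U(n).\tag{10}$$

## III. A finite bubble and sonoluminescence

Under hypothesis (b) the detected field is a zero-mean Gaussian state. This is so whenever bubble and liquid act as a linear medium with vacuum or thermal input noise, however the refractive index varies in time.

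Suppose that the bubble and the losses are spherically symmetric. Expand the outgoing field in real vector spherical harmonics. A multipole has a type, electric or magnetic, and an order $\ell\ge1$. Let $s$ label its $2\ell+1$ components and $i$ its detected temporal modes.

The group $O(3)$ acts on each multipole irreducibly, by real orthogonal matrices $R$. Distinct multipoles are inequivalent, since the two types have opposite parity at equal $\ell$. Because $R^T=R^{-1}$, invariance of the state means that both $\langle a^\dagger a\rangle$ and $\langle aa\rangle$ commute with $R$. By Schur's lemma they vanish between different multipoles and are proportional to the identity in $s$. The state of any finite collection of multipoles is therefore

$$\varrho=\bigotimes_{j=1}^J\rho_j^{\otimes n_j},\qquad n_j=2\ell_j+1.\tag{11}$$

This is exact for any radius and any refraction at the bubble wall. Independent flashes supply further blocks, with no phase relation required between them.

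The form (11) also arises in three other situations.

- If bubble and collecting optics are invariant only under rotations about an axis and reflections in planes containing it, the same argument gives one block with $n=2$ for each pair $\pm m\ne0$ of axial angular momenta.
- In a homogeneous medium, the cosine and sine standing waves of wavevector $\vec k$ form a block with $n=2$. This is the setting of [1].
- Without any symmetry, $n$ identical phase-locked repetitions of a source form one block.

To express ignorance of the temporal modes, let $U=(U_1,\dots,U_J)$, where $U_j\in U(d_j)$ acts on the mode index in every channel of block $j$. Write $\varrho_U$ for the transformed state. A test is any operator $0\le T\le1$, whose expectation is the probability of announcing pairs. For $0<\epsilon<1$ we seek

$$\beta(\epsilon)=\inf_T\Big\{\sup_{\sigma\ \rm classical}\operatorname{tr}T\sigma\ :\ \operatorname{tr}T\varrho_U\ge1-\epsilon\ \text{ for all }U\Big\}.\tag{12}$$

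The classical state $\sigma$ may have any intensity and any correlations between channels and blocks. We take the bright limit in each block, keeping $J$ and the $n_j$ fixed.

## IV. Two-photon observables

In each block define

$$\hat\Lambda=\frac{G(1)}n,\qquad C=\sum_{h\ \rm traceless}G(h)^2,\qquad W=\sum_{h\ \rm antisymmetric}G(h)^2,\tag{13}$$

where the sums run over orthonormal bases of Hermitian matrices of the stated kind. The first operator counts photons per channel. The other two are the quadratic Casimir operators of $SU(n)$ and $SO(n)$, and are two-photon observables. All three commute with one another and with the action of $U$.

For $n=2$, let $N_\pm$ count the photons in the modes $(a_{1i}\pm ia_{2i})/\sqrt2$, summed over $i$. Then

$$\frac W{\hat\Lambda}=\frac{(N_+-N_-)^2}{N_++N_-}.\tag{14}$$

For standing waves, $N_+-N_-$ is the back-to-back difference of [1].

Equation (5) gives $\langle W\rangle=vD\Lambda$ for pair light, while (3) gives $\langle W\rangle\ge D\langle\hat\Lambda\rangle$ for classical light. In particular $W$ vanishes exactly for a lossless squeezed vacuum, whatever the size of the bubble. To obtain error probabilities we need distributions as well as means.

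Let $Q=C+n(\hat\Lambda-\Lambda)^2$. This is the sum of $[G(h)-\Lambda\operatorname{tr}h]^2$ over a full orthonormal basis. The moment convergence of Section II shows that, for pair light,

$$\Big(\frac{Q-W}\Lambda,\ \frac W\Lambda\Big)\ \to\ \big(\|x_S\|_2^2,\ \|x_A\|_2^2\big),\qquad x\sim P_{u,v}.\tag{15}$$

The convergence holds in distribution, because the limit has exponential tails and so is determined by its moments.

Now choose a set $\mathcal J$ of blocks, weights $w_j>0$, and thresholds $t,\Lambda_0>0$. Let $T_*$ be the test that announces pairs when

$$\hat\Lambda_j\ge\Lambda_0\ \text{ and }\ C_j\le\hat\Lambda_j^{3/2}\ \text{ for all }j\in\mathcal J,\qquad\text{and}\qquad\sum_{j\in\mathcal J}w_j\frac{W_j}{\hat\Lambda_j}\le t.\tag{16}$$

We let $\Lambda_0\to\infty$ with $\Lambda_0\le\min_j\Lambda_j/2$. Write $X_j$ for independent chi-squared variables with $D_j=n_j(n_j-1)/2$ degrees of freedom.

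For pair light, (15) shows that $\hat\Lambda_j/\Lambda_j\to1$ and $C_j=O(\Lambda_j)$ in probability. The first two conditions then hold with probability tending to 1, and for every $U$,

$$\operatorname{tr}T_*\varrho_U\to\Pr\Big[\sum_{j\in\mathcal J}w_jv_jX_j\le t\Big].\tag{17}$$

For classical light it suffices, by linearity, to bound coherent states. Take any sequence of them as $\Lambda_0\to\infty$, with arbitrary $d_j$, and pass to subsequences as needed. In a given block put $\kappa=\operatorname{tr}\mathcal G/n$. There are three ways in which the acceptance probability is forced to zero.

1. If $\kappa$ stays bounded, the first condition fails, because $n\hat\Lambda$ is Poisson with mean $n\kappa$. So assume $\kappa\to\infty$, which gives $\hat\Lambda/\kappa\to1$ in probability.

2. Suppose $\|\mathcal G-\kappa1\|_2/\kappa^{3/4}\to\infty$, and let $h$ be the unit matrix along $\mathcal G-\kappa1$. By (3), $G(h)$ has mean $\|\mathcal G-\kappa1\|_2$ and variance at most $n\kappa$. It commutes with $C$ and $\hat\Lambda$, and $G(h)^2\le C$. By Chebyshev's inequality the second condition fails.

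3. Suppose $\|\mathcal G_A\|_2/\sqrt\kappa\to\infty$. The same argument, with $h$ along $\mathcal G_A$ and $W$ in place of $C$, shows that the third condition fails.

We may therefore assume that $\mathcal G/\kappa\to1$ and $\mathcal G_A/\sqrt\kappa\to\mu$ in every block. Insert (8) into (3), with $\kappa$ in place of $\Lambda$ and antisymmetric $h_l$. Locally uniformly in the $z_l$,

$$\operatorname{tr}(g-1)\mathcal G\to i\operatorname{tr}H\mu-\tfrac12\operatorname{tr}H^2.$$

As before, moments converge. So $W/\hat\Lambda$ tends in distribution to $|\mu+y|^2$, with $y$ standard normal in $\mathbb R^D$, independently in different blocks. Anderson's inequality [16] states that shifting a centered normal law cannot increase the probability of a symmetric convex set. The worst case is thus $\mu=0$, and

$$\limsup_{\Lambda_0\to\infty}\ \sup_{\sigma\ \rm classical}\operatorname{tr}T_*\sigma\le\Pr\Big[\sum_{j\in\mathcal J}w_jX_j\le t\Big].\tag{18}$$

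For $n=2$ the condition on $C$ can be dropped. There is then a single antisymmetric unit matrix up to sign, and it obeys $h^2=1/2$. Hence $\operatorname{tr}h^2\mathcal G=\kappa$ for every $\mathcal G$, and the last step does not need $\mathcal G/\kappa\to1$. The test reduces to photon counting through (14).

## V. Two-photon observables versus arbitrary measurements

It remains to show that no measurement does better. Convergence of moments is not enough for this. Fine features, such as the parity of the total count, are invisible to it and could carry information. We shall use (10) to exclude them.

Consider first one block. Howe duality [17] states that its Fock space decomposes under $U(n)\times U(d)$ as

$$\bigoplus_\lambda V^{(n)}_\lambda\otimes V^{(d)}_\lambda.$$

The sum is over partitions with at most $\min(n,d)$ rows, and the factors are irreducible and inequivalent for distinct $\lambda$. A test commuting with $U(d)$ therefore has the form $\bigoplus_\lambda T_\lambda\otimes1$, with $0\le T_\lambda\le1$. Its expectation is $\sum_\lambda\operatorname{tr}r_\lambda T_\lambda$, where the matrices $r_\lambda\ge0$ have total trace 1 and

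$$\chi(g)=\sum_\lambda\operatorname{tr}r_\lambda\pi_\lambda(g).\tag{19}$$

Here $\pi_\lambda$ is the representation on $V^{(n)}_\lambda$. We let $\lambda$ range over all irreducible representations of $U(n)$, setting $r_\lambda=T_\lambda=0$ for those that do not occur.

We now approximate the family $r=(r_\lambda)$ by a classical mixture of wave packets on the group. Fix $0<\delta<v$. Up to a null set, each element of $U(n)$ is uniquely $k=e^{iK/\sqrt\Lambda}$ with $K$ Hermitian and $\|K\|<\pi\sqrt\Lambda$. In these coordinates Haar measure is $\Lambda^{-n^2/2}dK$ times a bounded density, which tends to a positive constant at fixed $K$. The Riemannian distance from $k$ to the identity is $\|K\|_2/\sqrt\Lambda$.

For each Hermitian $x$ define a unit vector in $L^2(U(n))$ by

$$f_x(k)\propto\exp\Big(-\delta\|K\|_2^2-i\sqrt\Lambda\operatorname{tr}K-i\operatorname{tr}xK\Big),$$

and set

$$\chi_x(g)=\int\overline{f_x(k)}\,f_x(g^{-1}k)\,dk.$$

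This is an expectation value in the regular representation. It therefore has the form (19), with positive matrices $r^x_\lambda$ of total trace 1. These depend only on $x$, $n$, $\Lambda$ and $\delta$.

Write $g=e^{iH/\sqrt\Lambda}$ and $g^{-1}k=e^{iK'/\sqrt\Lambda}$. At fixed $H$ and $K$ we have $K'\to K-H$. Taking determinants shows that $\operatorname{tr}K'=\operatorname{tr}K-\operatorname{tr}H$ exactly for large $\Lambda$. Dominated convergence and a Gaussian integral give

$$e^{-i\sqrt\Lambda\operatorname{tr}H}\chi_x(g)\to e^{i\operatorname{tr}xH-\delta\|H\|_2^2/2}.$$

The triangle inequality on the group gives $\|K\|_2+\|K'\|_2\ge\|H\|_2$. Hence $\|K\|_2^2+\|K'\|_2^2\ge\frac12\|K\|_2^2+\frac14\|H\|_2^2$, and

$$|\chi_x(g)|\le\text{const}\cdot e^{-\delta\|H\|_2^2/4}$$

uniformly in $x$ and in large $\Lambda$.

Let $\tilde\chi$ and $\tilde r$ be the averages of $\chi_x$ and $r^x$ over $x\sim P_{u-\delta,v-\delta}$. Then $\tilde\chi$ has the same limit (9) as $\chi$. Both are dominated by a fixed Gaussian in $H$. For $\chi$ this follows from (10) and $\|g-1\|_2\ge2\|H\|_2/(\pi\sqrt\Lambda)$. Schur orthogonality and dominated convergence now yield

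$$\sum_\lambda\frac{\|r_\lambda-\tilde r_\lambda\|_2^2}{\dim\pi_\lambda}=\int|\chi-\tilde\chi|^2\,dg=o(\Lambda^{-n^2/2}).\tag{20}$$

To pass to the trace norm, fix a large number $A$. Let $\mathcal R$ be the set of highest weights with $\sum_s(\lambda_s-\Lambda)^2\le A\Lambda$. It has $O(\Lambda^{n/2})$ elements. By Weyl's dimension formula each has dimension $O(\Lambda^{n(n-1)/4})$. Thus $\sum_{\mathcal R}(\dim\pi_\lambda)^2=O(\Lambda^{n^2/2})$, and the Cauchy–Schwarz inequality gives

$$\sum_{\mathcal R}\|r_\lambda-\tilde r_\lambda\|_1\le\Big[\sum_{\mathcal R}(\dim\pi_\lambda)^2\Big]^{1/2}\Big[\sum_\lambda\frac{\|r_\lambda-\tilde r_\lambda\|_2^2}{\dim\pi_\lambda}\Big]^{1/2}\to0.$$

The operator $Q$ is a scalar on each $V^{(n)}_\lambda$. Evaluating it on the highest-weight vector shows that this scalar is at least $\sum_s(\lambda_s-\Lambda)^2$. Since $\langle Q\rangle=O(\Lambda)$ by (5), Markov's inequality bounds the weight of $r$ outside $\mathcal R$ by $O(1/A)$. By normalization, the same bound holds for $\tilde r$ up to $o(1)$. As $A$ is arbitrary,

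$$\sum_\lambda\Big\|r_\lambda-\int r^x_\lambda\,dP_{u-\delta,v-\delta}(x)\Big\|_1\to0.\tag{21}$$

Return to $J$ blocks. Let $\varrho$ and $\varrho'$ be two bright sequences of the form (11), with the same $n_j,d_j,\Lambda_j$ and with all $v_j,v_j'>0$. Put $P=\prod_jP_{u_j,v_j}$, and define $P'$ likewise. Let $P_\delta$ and $P'_\delta$ be these laws with every variance reduced by a small $\delta$.

Take any test $T$ satisfying the constraint in (12), and let $\bar T$ be its Haar average over $U$. Then

$$\operatorname{tr}\bar T\varrho\ge1-\epsilon,\qquad\operatorname{tr}\bar T\varrho'\le\sup_U\operatorname{tr}T\varrho'_U.$$

Evaluating $\bar T$ on $\bigotimes_jr^{x_j}$ defines a function $0\le\tau(x_1,\dots,x_J)\le1$. The wave packets are the same for both sequences, so (21), applied block by block, gives

$$\operatorname{tr}\bar T\varrho=\int\tau\,dP_\delta+o(1),\qquad\operatorname{tr}\bar T\varrho'=\int\tau\,dP'_\delta+o(1),$$

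uniformly in $T$. Every quantum test is thus simulated by a classical one.

Define the Neyman–Pearson error

$$b_\epsilon(P,P')=\min\Big\{\int\tau\,dP':\ 0\le\tau\le1,\ \int\tau\,dP\ge1-\epsilon\Big\}.$$

It is convex in $\epsilon$, hence continuous on $(0,1)$. Moreover $P_\delta\to P$ and $P'_\delta\to P'$ in total variation as $\delta\to0$. Taking first the bright limit and then $\delta\to0$, we find

$$\liminf\ \sup_U\operatorname{tr}T\varrho'_U\ge b_\epsilon(P,P').\tag{22}$$

This bound is attained. The log-likelihood ratio of $P$ and $P'$ is an affine function of the $\|x_{j,S}\|_2^2$ and $\|x_{j,A}\|_2^2$. By (15), the observables (13) reproduce these variables in the limit. The ratio has a continuous distribution unless $P=P'$, in which case guessing is optimal. We have proved the following.

**Result I.** *For two bright sequences as above, with unknown temporal modes, the least error over all quantum measurements tends to $b_\epsilon(P,P')$. Measuring $\hat\Lambda_j$, $C_j$ and $W_j$ attains this limit.*

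In particular, thermal light with the same matrices $\mathsf N_j$ has $u'_j=v'_j=(u_j+v_j)/2$. Result I therefore gives the exact optimum for the comparison of real and effective thermality posed in [1]. The two can be distinguished better than by guessing precisely when $u_j>v_j$ in some block.

To solve (12), we apply (22) to the classical light that is hardest to exclude. In each block let $p$ and $q$ be the limits of $\|\mathsf N\|_2^2/\Lambda$ and $\|\mathsf M\|_2^2/\Lambda$. A Gaussian state with diagonal $\mathsf N'$ and $\mathsf M'$ is classical when $|\mathsf M'_{ii}|\le\mathsf N'_{ii}$.

- If $q\le p$, work in the eigenbasis of $\mathsf N$ and take $\mathsf N'=\mathsf N$ and $\mathsf M'=\sqrt{q/p}\,\mathsf N$, with $\mathsf M'=0$ if $p=0$. This gives $(u',v')=(u,v)$.
- If $q>p$, take $d'=\lceil2\Lambda/(p+q)\rceil$ modes with $\mathsf N'_{ii}=\mathsf M'_{ii}=\Lambda/d'$, and leave the rest empty. There are enough modes for large $\Lambda$, because $d\ge\Lambda^2/\|\mathsf N\|_2^2$ and $p<(p+q)/2$. This gives $(u',v')=(u,1)$.

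All the states $\varrho'_U$ are then classical. The laws $P$ and $P'$ differ only in the antisymmetric coordinates of the blocks with $v_j<1$. The Neyman–Pearson test accepts when the sum of $(1/v_j-1)\|x_{j,A}\|_2^2$ over those blocks is at most a threshold $t$.

The errors of this test are exactly the right-hand sides of (17) and (18), with $w_j=1/v_j-1$. Raising $t$ by an arbitrarily small amount makes $T_*$ satisfy the constraint in (12) for large $\Lambda_j$. The upper and lower bounds therefore coincide. If instead some $v_j=0$, we use (16) on that block alone, with $w_j=1$ and $t$ arbitrarily small. This completes the proof of our main result.

**Result II.** *Let $\mathcal J=\{j:v_j<1\}$. In the bright limit:*

*(i) If $\mathcal J$ is empty, then $\beta(\epsilon)\to1-\epsilon$, so no measurement is better than guessing.*

*(ii) If $\mathcal J$ is nonempty and all $v_j>0$, then*

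$$\beta(\epsilon)\to\Pr\Big[\sum_{j\in\mathcal J}\frac{1-v_j}{v_j}X_j\le t\Big],\qquad\text{where}\quad\Pr\Big[\sum_{j\in\mathcal J}(1-v_j)X_j\le t\Big]=1-\epsilon.\tag{23}$$

*(iii) If some $v_j=0$, then $\beta(\epsilon)\to0$.*

*In cases (ii) and (iii) the two-photon tests (16) attain the limit.*

Setting every $v_j=1-\eta$ gives Eq. (1), with $\mathcal D=\sum_jD_j$.

## VI. Discussion

We have shown that, for bright light with unknown temporal modes, two-photon observables contain all the usable evidence against a classical origin. Such evidence exists exactly when $v<1$ in some block. For a squeezed vacuum with uniform loss this holds at every nonzero efficiency, and Eq. (6) gives the exact tolerance to thermal background.

The gain over a single count difference can be read from (1). By Cramér's theorem, at fixed $\epsilon$, $0<\eta<1$ and large $\mathcal D$,

$$-\ln\beta\sim\frac{\mathcal D}2\big[-\ln(1-\eta)-\eta\big].$$

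One count difference per flash, with the ideal noise reduction $1-\eta$, contributes 1 to $\mathcal D$. Suppose the multipoles up to order $L$ are bright. Counting their $\pm m$ components separately contributes $L(L+1)$ per flash, while the optimal measurement contributes $L(L+1)(4L+5)/3$. For $L=3$ these numbers are 1, 12 and 68. For $n$ phase-locked repetitions, $\mathcal D=n(n-1)/2$. Of order $1/\eta$ repetitions are then necessary and sufficient for fixed small errors at small $\eta$, whereas count differences on disjoint pairs need of order $1/\eta^2$.

The signature is a quiet difference of counts. By (5), the total count of zero-mean Gaussian light is never sub-Poissonian. The sub-Poissonian statistics reported in [18] are therefore not the effect considered here.

Three limitations should be kept in mind. First, the error formulae are limits at a fixed number of blocks, and we have not estimated their rate of convergence. Second, optimality assumes that the temporal modes are unknown separately in each block. A model that predicts them can allow stronger tests, although the bound (18) remains valid. Third, for $n\ge3$ the operator $W$ is a sum of noncommuting terms, and we offer no linear-optical measurement of it. This last difficulty is absent when only axial symmetry is assumed. The optimal experiment is then to sort the photons by their angular momentum about the axis, count them, and evaluate (14).
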